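# Semistable minimal models of threefolds by surface methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Kawamata's minimal model theorem for semistable families of surfaces over a Dedekind ring, in every residue characteristic, from the theory of log surfaces.

## 0. Introduction

Kawamata's theorem [K1, 5.7] says that a projective semistable family of surfaces over a Dedekind ring is birational to a minimal model or a Mori fiber space with mild singularities. His proof uses general canonical covers and a long case analysis of log del Pezzo surfaces. As corrected in [K2], it excludes residue characteristics 2 and 3. Hacon and Witaszek [HW] ran the program without this restriction in equal characteristic, and Takamatsu and Yoshikawa [TY] did so over excellent Dedekind schemes. They use resolution of threefolds and the theory of pl flips, and they lift sections by Frobenius or by alterations and Bhatt's vanishing theorem. Smooth families, where no flips occur, are treated briefly in [BMP].

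We give a proof which uses none of these tools. Apart from general algebraic geometry, it relies on the facts about surfaces listed in (1.3). It covers all Dedekind rings and all of Kawamata's conditions, including the Cohen–Macaulay property of every $\mathcal O_X(mK_X)$.

There are three simplifications. First, the depth conditions follow from the constancy of Euler characteristics (Theorems 3.3 and 4.3), and the singularities are classified by the integrality of one intersection number (§3). Second, when a component of a fiber is negative on the contracted curves, the flip comes from lifting a single section, which is located in a lattice of rank 2 (Theorem 5.1). Third, every other flip is obtained by one weighted blowing up and one scaling, with a single use of induction (Theorem 5.5).

Several ideas come from earlier work. The reduction of the cone and contraction theorems to surfaces and the form of the local equations are from [K1]. So is the plan of blowing up a point of maximal index, including the inequality in Lemma 5.4. The distinction between the two kinds of flips, and the reduction of one kind to the other by scaling, go back to Shokurov; see [FA], [C], [Ko2]. So does the construction of a flip from two divisors. Over $\mathbb C$, Proposition 3.2 is due to [LW] and [KSB], and linking forms are used for it in [LW]. Also over $\mathbb C$, Park and Shin [PS], following Wahl, measure the failure of base change for canonical powers by Riemann–Roch. Mori [M] constructs certain semistable flips from explicit sections. We prove everything that we take from these sources.

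One clause of the original statement needs correction. For a conic bundle $X\to Z$, the equality $\rho(X/\Delta)=2$ in [K1, 5.7(b)] must read $\rho(X/Z)=1$. Remark 5.7 gives a counterexample to the former.

## 1. Cone theorem

Let $\Delta=\operatorname{Spec}A$ for a Dedekind ring $A$. Let $f:X\to\Delta$ be flat and projective of relative dimension 2, with $X$ normal, and write $K_X=K_{X/\Delta}$. Our terminology follows [KM].

We call $f$ *semistable* if $X$ is regular, $X_\eta$ is smooth, the geometric closed fibers are reduced with simple normal crossings (snc), and the components of the closed fibers are geometrically irreducible. The models that we construct will satisfy the following conditions, which include those of [K1, 1.1].

**1.1. Assumption.**

1. $X_\eta$ is smooth.
2. The closed fibers are geometrically reduced and $(S_2)$.
3. Their components are $\mathbb Q$-Cartier, geometrically irreducible and geometrically normal.
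4. $K_X$ is $\mathbb Q$-Cartier, $f$ is semistable outside a finite set $\Sigma$ of closed points, and $X$ is terminal at $\Sigma$.
5. Every divisor with center in $\Sigma\cap X_s$ has positive log discrepancy for $(X,X_s)$.
6. $\mathcal O_X(mK_X)$ is Cohen–Macaulay for all $m\in\mathbb Z$.

Most of the work takes place in the *local case*, where $A$ is a complete discrete valuation ring with uniformizer $t$ and algebraically closed residue field $k$. We then write $X_0=\sum S_i$ for the closed fiber. Normalizations are denoted by $W^\nu$.

**1.2. Definition.** In the local case, $X$ is *good* if:

- (a) $X_\eta$ is smooth, and $K_X$ and the $S_i$ are $\mathbb Q$-Cartier;
- (b) $X_0$ is an snc surface outside a finite set $\Sigma$, and the pairs $(S_i^\nu,D_i)$ are plt above $\Sigma$, where $D_i$ is the sum of the double curves on $S_i^\nu$;
- (c) $X_0$ is $(S_2)$.

The *strata* are the components, double curves and triple points of $X_0$. The pairs $(S_i^\nu,D_i)$ are dlt, and $K_X|_{S_i^\nu}=K_{S_i^\nu}+D_i$. We do not require $X$ to be regular along the double curves, so goodness is preserved by finite extensions of $A$.

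For general $A$ and each closed point $s$, choose a complete discrete valuation ring $\hat A_s$ dominating $A_s$, with the same uniformizer and residue field $\overline{\kappa(s)}$. We call $X$ good if every $X\otimes\hat A_s$ is good. A semistable family is good.

**1.3. Facts on surfaces.** The following hold for a normal surface $S$ over any algebraically closed field.

**(A)** If $(S,D)$ is projective and log canonical and $H$ is an ample $\mathbb Q$-divisor, then $\overline{NE}(S)$ is generated by its part where $K_S+D+H\ge0$ and finitely many curves with $0<-(K_S+D)\cdot C\le3$. The same holds over a projective base [T2, §2.4].

**(B)** Let $(S,B)$ be klt, $\psi:S\to T$ projective, and $G$ a Weil divisor such that $G-(K_S+B)$ is $\psi$-nef and $\psi$-big. If $\dim\psi(S)>0$, then $R^j\psi_*\mathcal O_S(G)=0$ for $j>0$. Whatever the dimension of $\psi(S)$, if $G$ is $\psi$-nef then it is $\psi$-semiample [T2, Theorem 3.3 and §4].

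**(C)** If $S$ is projective, $B\ge0$, and $-(K_S+B)$ is nef and big, then the non-klt locus is connected [T2, §5]. If it is empty, then $H^1(\mathcal O_S)=0$ ([T1, Theorem 3.5], or Kawamata–Viehweg vanishing in characteristic 0).

**(D)** A klt point is rational and $\mathbb Q$-factorial, and only finitely many divisors over it have log discrepancy less than 1. On any resolution the exceptional curves form an snc tree. On the minimal resolution the discrepancies are all zero or all negative. Its graph is either a chain or a star whose three arms have determinants $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. See [A] and [Ko1, Chapters 2–3].

**(E)** A klt point whose graph is a chain is formally a toric singularity $\frac1d(1,c)$. A plt pair $(S,\Gamma)$ at a point $P$ of the reduced curve $\Gamma$ is formally $\frac1r(a,1)$, with $\Gamma$ an axis ([Ko1, §3.3], [LN, §2]). Consequently, near $P$,
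$$(K_S+\Gamma)|_\Gamma=K_\Gamma+(1-\tfrac1r)P,\qquad \mathcal O_S(G)/\mathcal O_S(G-\Gamma)=\mathcal O_\Gamma(\lfloor G|_\Gamma\rfloor)$$
for a Weil divisor $G$ whose support does not contain $\Gamma$. We call $r$ the *index* of $P$.

An action of $\mu_r$ always means a $\mathbb Z/r$-grading, so $r$ may be divisible by the characteristic.

**1.4. Cone Theorem.** *If $X$ is good and $K_X$ is not $f$-nef, there are an extremal ray $R$ of $\overline{NE}(X/\Delta)$ and an $f$-nef Cartier divisor $L$, vanishing exactly on $R$, such that $L-K_X$ is $f$-ample. The cone is polyhedral near $R$.*

*Proof.* The space $N_1(X/\Delta)$ is finite dimensional [Kl, IV.4]. The cone is the closure of the sum of the images of the $\overline{NE}(S)$, where $S$ runs over the normalized components of the geometric closed fibers.

Fix an ample $H$ and a rational $\epsilon>0$. By (A), the cone is generated by its part where $K_X+\epsilon H\ge0$ and by curves of $H$-degree at most $3/\epsilon$. The classes of these curves are lattice points in a bounded set, so there are finitely many. Thus the cone is locally rational polyhedral where $K_X<0$, and Kleiman's criterion gives $L$. Q.E.D.

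## 2. Contraction theorem

Except in Corollary 2.4, we work in the local case until Theorem 5.6.

**2.1. Lemma.** *Assume (a) and (b) of (1.2). Then (c) is equivalent to*
$$\chi(\mathcal O_{X_0})=\sum_{W\text{ a stratum}}(-1)^{\dim W}\chi(\mathcal O_{W^\nu}).$$
*If it holds, the strata are normal, and at a point of $\Sigma$ the fiber is either normal or the union of two normal components glued along a smooth curve.*

*Proof.* Consider the Mayer–Vietoris complex
$$\bigoplus\mathcal O_{S_i^\nu}\to\bigoplus_{\text{double curves}}\mathcal O_{\Gamma^\nu}\to\bigoplus_{\text{triple points}}\mathcal O_P .$$
Outside $\Sigma$ it resolves $\mathcal O_{X_0}$. Above $\Sigma$, each point of $S_i^\nu$ lies on at most one branch of $D_i$, and this branch is smooth, so the first map is surjective there. The complex therefore resolves an $(S_2)$ sheaf which contains $\mathcal O_{X_0}$ with finite colength. Both conditions say that this colength is zero. The local description follows. Q.E.D.

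**2.2. Lemma.** *Let $(S,D)$ be a dlt surface with $D$ reduced, and let $\psi:S\to T$ be projective. Assume that $-(K_S+D)$ is $\psi$-nef, $\psi$-big, and positive on the contracted components of $D$. Then $R^j\psi_*\mathcal O_S(-D')=0$ for $j>0$ and every reduced $D'$ with $0\le D'\le D$.*

*Proof.* For small $\epsilon>0$ put $B=(1-\epsilon)(D-D')$. Then $(S,B)$ is klt, and $-(K_S+D'+B)$ is $\psi$-nef and $\psi$-big. If $\dim\psi(S)>0$, apply (B). Otherwise $D'$ is connected by (C), and the case $D'=0$ gives $H^1(\mathcal O_S)=0$. This settles $j=1$, and duality settles $j=2$. Q.E.D.

**2.3. Contraction Theorem.** *Let $X$ be good, $\pi:X\to Z$ a morphism of projective $A$-schemes, and $L$ a $\pi$-nef $\mathbb Q$-Cartier $\mathbb Q$-divisor. Assume that $L-K_X$ is $\pi$-nef, and big over $Z$ on each stratum. Then $L$ is $\pi$-semiample, and $\pi_*\mathcal O_X(mL)\to\pi_*\mathcal O_{X_0}(mL)$ is surjective for sufficiently divisible $m>0$.*

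*Proof.* By (B) for $(S_i,(1-\epsilon)D_i)$, the divisor $L|_{S_i}$ is semiample over $Z$. Apply Lemma 2.2 to the contraction that it defines. With Serre vanishing this gives
$$R^1\pi_*\mathcal O_{S_i}(mL-D')=0\qquad(0\le D'\le D_i).$$
Any ordering of the components filters $\mathcal O_{X_0}(mL)$ by sheaves of this form, with top quotient $\mathcal O_{S_1}(mL)$. Hence $R^1\pi_*\mathcal O_{X_0}(mL)=0$, and sections on any one component extend to $X_0$, locally over $Z$.

It follows that $t$ acts surjectively on $R^1\pi_*\mathcal O_X(mL)$, so this sheaf vanishes. Sections therefore extend to $X$. The relative base locus misses $X_0$, so it is empty. Q.E.D.

**2.4. Corollary.** *Over any Dedekind ring, the ray $R$ of Theorem 1.4 has a contraction $\varphi:X\to Z$ onto a normal projective $\Delta$-scheme. Every $\mathbb Q$-Cartier divisor $G$ with $G\cdot R=0$ is $\mathbb Q$-linearly equivalent to a pull-back from $Z$.*

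*Proof.* By flat base change and Theorem 2.3, $L$ is semiample near each closed fiber, hence over $\Delta$. For small rational $\epsilon$, the divisor $L+\epsilon G$ also supports $R$, so it defines the same contraction. Q.E.D.

## 3. Classification of singularities

Let $X$ be good. For a Weil divisor $G$ on a normal surface germ $(S,P)$, let $q_P(G)\in\mathbb Q/\mathbb Z$ be the local intersection number of two divisors in the class of $G$ without common components. It depends only on the class. An axis of $\frac1d(1,c)$ has $q_P=u/d$ with $u$ prime to $d$.

**3.1. Lemma.** *For every closed point $P\in X_0$ we have $\sum_{S_i\ni P}q_P(K_{S_i}+D_i)=0$.*

*Proof.* Near $P$ choose effective divisors $B,B'\sim K_X$, containing no $S_i$, with $B\cap B'\cap X_0\subset\{P\}$. Let $b,b'$ be equations of $NB,NB'$ for some $N>0$. Since $X$ is Cohen–Macaulay, $\mathcal O_{X,P}/(b,b')$ is a finite free $A$-module. Computed on the closed fiber, its rank is $N^2\sum_i(B|_{S_i}\cdot B'|_{S_i})_P$. Computed on the smooth generic fiber, its rank is divisible by $N^2$. Q.E.D.

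Write $\omega_0^{[m]}$ for the $(S_2)$ hull of the $m$-th power of $\omega_{X_0}$.

**3.2. Proposition.** *Suppose that $X_0$ is not Gorenstein at $P$, or that $P$ lies on exactly two components. Then $\hat{\mathcal O}_{X_0,P}=R_0^{\mu_r}$, where*
$$R_0=k[[x,y,z]]/(xy-z^e)\ \text{ with }r\mid e,\qquad\text{or}\qquad R_0=k[[x,y,z]]/(xy),$$
*and the weights are $(a,-a,1)$ with $a$ prime to $r$. The part of $R_0$ of weight $-m$ is $\omega_0^{[m]}$.*

*Proof.* Suppose first that $P$ lies on one component $S$, so that $q_P(K_S)=0$.

Assume that the graph is a star, with arms of determinants $n_1,n_2,n_3$. Put $\kappa=\sum1/n_i-1$, which is $1/n$, $1/6$, $1/12$ or $1/30$. In each case $\kappa\mathbb Z$ contains $\mathbb Z$ and every sum $\sum u_i/n_i$ with $u_i$ prime to $n_i$.

Let $S'\to S$ extract only the central curve $\Gamma$, and let $P_1,P_2,P_3$ be the singular points on it. Put $\gamma=-\Gamma^2>0$. Since $(K_{S'}+\Gamma)\cdot\Gamma=-\kappa$, we have modulo $\mathbb Z$
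$$-\gamma\equiv\sum q_{P_i}(\Gamma),\qquad 0\equiv q_P(K_S)\equiv\kappa^2/\gamma+\sum q_{P_i}(K_{S'}+\Gamma).$$
At $P_i$, both $\Gamma$ and $-(K_{S'}+\Gamma)$ are classes of axes. So $\gamma/\kappa$ and $\kappa/\gamma$ are integers, and $\gamma=\kappa$. Thus $\Gamma$ has discrepancy zero, and $P$ is a rational double point by (D). This contradicts the hypothesis.

Hence $P$ is of type $\frac1d(1,c)$, with coordinates $u,v$, and $q_P(K_S)=0$ says that $d\mid(1+c)^2$. Put $e=\gcd(d,1+c)$ and $r=d/e$. Then $r\mid e$, and we take $x=u^e$, $y=v^e$, $z=uv$.

Now let $P$ lie on two components. By (E) they are of types $\frac1r(a,1)$ and $\frac1{r'}(a',1)$. Restricting $K_X$ to the double curve from either side gives $r=r'$. Lemma 3.1 gives $a^{-1}+a'^{-1}\equiv0\pmod r$, so $a'\equiv-a$. The gluing can be made toric. Indeed, an automorphism $z^r\mapsto uz^r$ of the double curve extends to either surface: multiply each monomial $\mathbf m$ by $u^{\ell(\mathbf m)}$, where $\ell$ is an integral linear form on the monomial lattice with $\ell(z^r)=1$.

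In both cases $\{z=0\}$ is the toric anticanonical boundary, which gives the last assertion. Q.E.D.

**3.3. Theorem.** *The sheaves $\mathcal O_X(mK_X)$ are Cohen–Macaulay.*

*Proof.* Let $\delta(m)$ be the colength of $\mathcal O_X(mK_X)/t$ in $\omega_0^{[m]}$. It is periodic in $m$, and $\delta(0)=0$. By flatness,
$$\delta(m)=\chi(\omega_0^{[m]})-\chi(X_\eta,mK_{X_\eta}).$$
So it suffices to show that $\chi(\omega_0^{[m]})$ is a polynomial in $m\ge0$.

For $H$ sufficiently ample, choose a section of $\omega_0^{[-1]}(H)$ which vanishes on no component and agrees with $z$ to high order at each non-Gorenstein point. Let $B$ be its zero curve, and define $Q_{m,l}$ by
$$0\to\omega_0^{[m+1]}((l-1)H)\to\omega_0^{[m]}(lH)\to Q_{m,l}\to0 .$$
At Gorenstein points, $Q_{m,l}$ is invertible on $B$. At any other point, it is the part of weight $-m$ of $k[[x,y]]/(xy)$, and $B$ has a node. This part is $\mathcal O_B$ if $r\mid m$. Otherwise it is $x^ik[[x^r]]\oplus y^{r-i}k[[y^r]]$ with $0<i<r$.

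Normalize $B$ at these nodes, and let $Q'$ be the pull-back of $Q_{m,l}$ modulo torsion. A node with $r\mid m$ contributes 1 to the length of $Q'/Q_{m,l}$. A node with $r\nmid m$ contributes nothing to this length, but lowers $\deg Q'$ below $(mK_X+lH)\cdot B$ by $i/r+(r-i)/r=1$. Either contribution cancels the change in $\chi(\mathcal O_B)$ under normalization. Hence
$$\chi(Q_{m,l})=\chi(\mathcal O_B)+(mK_X+lH)\cdot B .$$
Therefore $\chi(\omega_0^{[m]})=\chi(\mathcal O_{X_0}(mH))-\sum_{j=0}^{m-1}\chi(Q_{j,m-j})$ is a polynomial. Q.E.D.

**3.4. Theorem.** *At a point as in Proposition 3.2, we have $\hat{\mathcal O}_{X,P}=R^{\mu_r}$ with*
$$R=A[[x,y,z]]/(xy-g(z^r)),$$
*and $\mathcal O_X(mK_X)$ is the part of weight $-m$. If $X_0$ is normal at $P$, then $g$ is a monic polynomial with $g(z^r)\equiv z^e\pmod t$ and $g(0)\ne0$. Otherwise $g=t^h$ for some $h>0$.*

*Proof.* By Theorem 3.3, the trivialization of $\omega_0^{[r]}$ which defines $R_0$ lifts to $X$. It makes $R=\bigoplus_{m\in\mathbb Z/r}\hat{\mathcal O}_X(-mK_X)$ a flat graded deformation of $R_0$. So $R$ is a hypersurface with an equation of weight 0. Homogeneous changes of $x$ and $y$, order by order in $t$, bring the equation to the form $xy-g(z^r)$. Unit factors of $g$ can be absorbed in $x$.

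In the normal case, apply Weierstrass preparation. Since $K_X$ is Cartier away from $P$, the elements of weight 1 have no common zero except the closed point. They lie in $(x,y,z)$ because $r>1$, so $g(0)\neq0$.

In the other case, write $g=t^hg_1$ with $t\nmid g_1$. If $g_1$ were not a unit, the surface $\{y=g_1=0\}$ would meet $\{x=t=0\}$ only at the closed point. This is impossible, because the latter supports a Cartier divisor. Q.E.D.

The *size* of a non-Gorenstein point is $e$ in the normal case and $r$ otherwise. In the normal case it equals the lattice length of the segment joining the primitive generators of the toric cone.

Let $\mathbf e(X)$ be the list of all sizes, in non-increasing order. Such lists are well ordered lexicographically. A list decreases when an entry is deleted or replaced by finitely many smaller entries.

## 4. Birational contractions

**4.1. Definition.** Let $X$ be good, and let $\varphi:X\to Z$ be a birational morphism onto a normal projective $A$-scheme.

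We call $\varphi$ *elementary* if $-K_X$ is $\varphi$-ample and each $S_i$ is $\mathbb Q$-linearly equivalent over $Z$ to a multiple of $K_X$. Its *flip* is a small projective birational morphism $X^+\to Z$, with $X^+$ normal and $K_{X^+}$ $\mathbb Q$-Cartier and ample over $Z$. We allow $\varphi$ to contract divisors, and we allow $X^+=Z$. The flip exists exactly when $\bigoplus_{m\ge0}\mathcal O_Z(mK_Z)$ is finitely generated, and it is then the Proj of this algebra (cf. [KM, 6.2]). Existence may therefore be checked after the base extensions that we use.

We call $\varphi$ *flopping* if $K_X\sim_{\mathbb Q,Z}0$, no stratum lies in $\operatorname{Exc}\varphi$, and there is a component $S$ such that $-S$ is $\varphi$-ample and each $S_i$ is $\mathbb Q$-linearly equivalent over $Z$ to a multiple of $S$. Its *flop* is defined in the same way, with $S$ in place of $K_X$.

**4.2. Lemma.** *An elementary or flopping contraction is of one of the following types.*

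- **(I)** *$\operatorname{Exc}\varphi$ is a component $S$, and $-S$ is $\varphi$-ample.*
- **(II)** *$\operatorname{Exc}\varphi$ is a curve in a component $S$, and $-S$ is $\varphi$-ample. Each nontrivial fiber either* **(IIa)** *is a rational double curve with exactly one triple point, or* **(IIb)** *contains no stratum.*
- **(III)** *All $S_i$ are trivial over $Z$, and $X_0\cap\operatorname{Exc}\varphi$ is a union of curves disjoint from the double curves.*

*Proof.* If some $S_i$ is nontrivial, then some $-S$ is $\varphi$-ample, because $\sum S_i\sim0$. Hence $\operatorname{Exc}\varphi\subset S$. Suppose that the inclusion is strict, and let $C$ be a nontrivial fiber.

If $C$ contains a double curve $\Gamma\subset S\cap S'$, then $\Gamma^2<0$ on $S$, so $S'\cdot\Gamma<0$. Thus $C\subset S\cap S'$. The components of $S\cap S'$ are disjoint, so $C=\Gamma$. Since $X_0\cdot\Gamma=0$, there is a triple point on $\Gamma$. Since $K_X\cdot\Gamma<0$, adjunction shows that there is only one and that $\Gamma$ is rational.

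Otherwise each curve $C_1\subset C$ has $K_S\cdot C_1\ge-1$, as one sees on the minimal resolution. It therefore has intersection number at most 1 with the double locus of $S$, and it misses the triple points.

Suppose that all $S_i$ are trivial. Then $S_i=\varphi^*\varphi_*S_i$ is not contracted. By the computation above, no double curve is contracted. Any other contracted curve meeting a double curve would be positive on some $S_i$. Q.E.D.

**4.3. Theorem.** *Assume that the flip or flop $X^+$ exists, and put $N=\varphi(\operatorname{Exc}\varphi)$. Let $p,q$ be the projections from the graph of $X\dashrightarrow X^+$.*

1. *For a flop, $p^*K_X=q^*K_{X^+}$. For a flip, $p^*K_X-q^*K_{X^+}$ is effective, and its support is the inverse image of $N$.*
2. *$X_0^+$ is smooth at all but finitely many points over $N$. Its strata are the transforms of the strata not contained in $\operatorname{Exc}\varphi$.*
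3. *$X^+$ is good.*

*Proof.* (1) Only the flip needs an argument. For divisible $m>0$, the ideal
$$I=\varphi_*\mathcal O_X(-mK_X)\cdot\mathcal O_Z(mK_Z)\subset\mathcal O_Z$$
generates the ideal of $m(p^*K_X-q^*K_{X^+})$ on the graph. It is trivial outside $N$. It is nontrivial at each point of $N$, because this divisor is negative on some curve over the point.

(2) Let $S$ be a surviving component, with double locus $D$. Write $K_{X^+}|_{S^{+\nu}}=K_{S^{+\nu}}+D^+$, where $D^+$ is the different. By restricting (1), we see that every divisor over $S^{+\nu}$ with center over $N$ has positive log discrepancy for $(S^{+\nu},D^+)$. For a flip this uses that $(S,D)$ is log canonical. For a flop it uses that no stratum is exceptional.

Let $\xi$ be the generic point of a curve of $X_0^+$ over $N$. At $\xi$ the scheme $X^+$ is Cohen–Macaulay, so $\omega_{X^+}/t=\omega_{X_0^+}$. If $X_0^+$ were singular at $\xi$, some section of $\omega_{X^+}$ would have a pole on its normalization. Taking powers, we would find a coefficient at least 1 in a different $D^+$ over $\xi$, which we have just excluded. This proves (2), and also (b) of (1.2).

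(3) On the geometric generic fiber, $\varphi$ contracts disjoint $(-1)$-curves. So $X_\eta^+=Z_\eta$ is smooth, and $\chi(\mathcal O_{X_0^+})=\chi(\mathcal O_{X_0})$. The proportionality in (4.1) shows that $K_{X^+}$ and the $S_i^+$ are $\mathbb Q$-Cartier.

It remains to check that the sum in Lemma 2.1 is unchanged. A surviving stratum keeps its term, since klt surfaces have rational singularities. In (IIa), a rational curve and a point disappear, and their terms cancel. In (I), the lost terms add up to $\chi(\mathcal O_S(-D))$. The higher direct images of $\mathcal O_S(-D)$ vanish by Lemma 2.2. Its direct image also vanishes, since $D$ supports the $\varphi$-ample divisor $-S|_S$. So the lost terms add up to zero. Q.E.D.

## 5. Flip theorem

**5.1. Theorem.** *Flips and flops of types (I) and (II) exist.*

*Proof.* In type (I), some $K_X-cS$ is a pull-back, so $X^+=Z$.

In type (II), localize $Z$ at a point $o$ with nontrivial fiber $C$. It suffices to find an effective divisor $U\sim_{\mathbb Q}cS$, with $c>0$, such that $U\cap S\subset C$. Indeed, multiples of $U$ and $S$ then define a morphism $Z\setminus\{o\}\to\mathbb P^1$. The normalized closure of its graph has a fiber of dimension at most 1 over $o$. So it is small over $Z$, and the transform of $S$ is ample on it.

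In (IIa), take for $U$ the second component containing $C$. We treat (IIb) in three steps.

*Step 1: a lattice.* Let $\psi:S\to T$ be the Stein factorization of $S\to Z$, and let $D$ be the double locus of $S$. Then $D$ meets $C$. Since $-(K_S+D)$ is $\psi$-nef and $C$ contains no stratum, $(T,\psi_*D)$ is plt. So $D$ is a single smooth germ $\Gamma$, meeting $C$ at one point $P$, and $\Gamma$ is $\psi$-ample. Let $r$ and $n$ be the indices of $(S,\Gamma)$ at $P$ and of $(T,\Gamma)$ at $\psi(P)$.

Let $M$ be the group of Weil divisors on $S$ with class in $\mathbb ZK_S+\mathbb Z\Gamma$ and support not containing $\Gamma$. For $G\in M$ define two integers and a rational number by
$$\alpha=r\,(G\cdot\Gamma)_P,\qquad\beta=n\,(\psi_*G\cdot\Gamma)_{\psi(P)},\qquad\lambda(G)=\frac\alpha r-\frac\beta n=(G-\psi^*\psi_*G)\cdot\Gamma .$$
Over $T$, each $G$ is numerically equivalent to $-c\Gamma$ for some $c$. The exceptional $\mathbb Q$-divisor numerically equivalent to $-\Gamma$ is effective with support $C$. So $\lambda(G)$ is a fixed positive multiple of $c$. In particular $\lambda$ is defined on classes, and $\lambda(\Gamma)<0$.

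The pairs $(\alpha,\beta)$ form a subgroup of $\mathbb Z^2$. A function restricting to a parameter of $\Gamma$ gives $(r,n)$. By (E), the class $K_S+\Gamma$ gives $(r-1,n-1)$. Thus
$$\lambda(K_S+\Gamma)=1/n-1/r,$$
so that $n<r$ for a flip and $n=r$ for a flop. The subgroup contains $(1,1)$, and it has rank 2 because $\lambda\neq0$. It is therefore $\{\alpha\equiv\beta\bmod d\}$ for some $d>0$. Choose $G_0\in M$ with $(\alpha,\beta)=(d,0)$.

*Step 2: vanishing.* We claim that if $\lambda(G)<\lambda(G_0)=d/r$, then
$$H^0(S,G)\to H^0(\Gamma,\lfloor\alpha/r\rfloor P)$$
is surjective.

If $\lambda(G)\le0$, then $G-\Gamma-K_S$ is $\psi$-nef, and $H^1(S,G-\Gamma)=0$ by (B).

If $\lambda(G)>0$, then $G\ge\psi^*\psi_*G$, so $H^0(S,G)=H^0(T,\psi_*G)$. By (E) this maps onto $H^0(\Gamma,\lfloor\beta/n\rfloor P)$. Suppose that $\lfloor\beta/n\rfloor<\lfloor\alpha/r\rfloor$. After subtracting a multiple of $(r,n)$ we have $\alpha\ge0>\beta$. Then
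$$\lambda(G)=\alpha/r+|\beta|/n\ge(\alpha-\beta)/r\ge d/r,$$
contrary to assumption. This proves the claim.

Consequently $H^1(S,G_0+j\Gamma)\to H^1(S,G_0+(j+1)\Gamma)$ is injective for $j\ge0$. By Serre vanishing,
$$H^1(S,G_0+j\Gamma)=0\qquad(j\ge0).$$

*Step 3: lifting.* Since $\beta(G_0)=0$, some section of $\mathcal O_T(\psi_*G_0)$ restricts to $1$ on $\Gamma$. Its zero divisor has intersection number 0 with $\Gamma$, so it is empty. As a section of $\mathcal O_S(G_0)$, it therefore vanishes only on $C$.

Let $xy=t^h$ be the equation at $P$, so that $hS|_S\sim-\Gamma$. Choose $U\in\mathbb ZK_X+\mathbb Z\,hS$ with $U|_S\sim G_0$. The sheaf
$$\mathcal O_X(U-jhS)/\mathcal O_X(U-(j+1)hS)$$
is flat over $A/t^h$, with reduction $\mathcal O_S(G_0+j\Gamma)$. Away from $\Gamma$ this follows from Theorem 3.3. At $P$ it follows from Theorem 3.4, because $hS=\{x=0\}$ and the sheaf is a weight space of $(A/t^h)[[y,z]]$.

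So the kernel of $\mathcal O_X(U)\to\mathcal O_S(G_0)$ is an iterated extension of sheaves $\mathcal O_S(G_0+j\Gamma)$ with $j\ge0$ and one sheaf $\mathcal O_X(U-jhS)$ with $j\gg0$. Its $H^1$ vanishes by Step 2 and the ampleness of $-S$. Our section therefore lifts to $X$, and the zero divisor of a lift has the required properties. Q.E.D.

**5.2. Lemma.** *If all nontrivial fibers are of type (IIb), then $\mathbf e(X^+)<\mathbf e(X)$ for a flip, and $\mathbf e(X^+)=\mathbf e(X)$ for a flop.*

*Proof.* Keep the notation above, and let $S'$ be the other component through $P$. It is finite over $Z$, so there is a birational morphism $\pi:S'^+\to S'$. The new fiber $C^+$ lies in $S'^+$, because $-S'^+$ is ample. By Theorem 4.3, no curve of $C^+$ lies in $S^+$. So $S^+=T$, and the new point on $\Gamma$ has index $n$.

Over $S'$, the divisor $\Gamma$ is ample and $K_{S'^+}+\Gamma$ is nef. So the curves of $C^+$ have log discrepancy at most 1 for $(S',\Gamma)$. Let $B$ be the other axis at $P$. Their log discrepancies for $(S',\Gamma+B)$ are nonnegative integers less than 1, so these curves are toric. Each of them meets $\Gamma$, so there is only one.

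Let the rays of $\Gamma$, $C^+$ and $B$ have primitive generators $(0,1)$, $v_+=(n,*)$ and $v_B=(r,*)$. The only possible singular point on $C^+\setminus\Gamma$ has the cone spanned by $v_+$ and $v_B$. Let $\ell$ be the lattice length of $v_B-v_+$.

For a flip, $\ell$ divides $r-n>0$. So all new sizes are smaller than the size $r$ of $P$.

For a flop, this point has index $r$, and $\pi^*\Gamma=\Gamma+\ell C^+$. The same description applies to $\psi:S\to T$, with some length $\ell'$. On the graph, the divisor
$$h(p^*S-q^*S^+)=h(q^*S'^+-p^*S')$$
restricts to $\ell C^+$ on $S'^+$ and to $\ell'C$ on $S$. Restricting further to $\Gamma$ gives $\ell/r=\ell'/r$. Q.E.D.

**5.3. Lemma.** *Let $P$ be a point of index $r>1$ lying on a single component $S$. After a finite extension of $A$, there is a projective morphism $\mu:Y\to X$, an isomorphism outside $P$, with the following properties.*

1. *$Y$ is good, and $\mathbf e(Y)<\mathbf e(X)$.*
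2. *$E=\mu^{-1}(P)$ is a component of $Y_0$, and $-E$ is $\mu$-ample.*
3. *$E$ meets the transform $S_Y$ in a toric curve $\Gamma$ of log discrepancy $1/r$ over $S$. In particular $K_Y=\mu^*K_X+cE$ with $c>0$.*

*Proof.* Use Theorem 3.4 with $0<a<r$. After extending $A$, write $g(w)=\prod_i(w-\gamma_i\tau)$, where $\tau\ne0$ is a root of least valuation. Then all $\gamma_i$ lie in $A$, and one of them is 1. Consider
$$xy=\prod_i(z^r-\gamma_iu),\qquad uv=\tau,\qquad\deg(x,y,z,u,v)=(a,\,e-a,\,1,\,r,\,-r).$$
The part of degree zero of this ring is $(A[x,y,z]/(xy-g(z^r)))^{\mu_r}$. The Proj of its nonnegative part is a weighted blowing up of the origin. It is the blowing up of an ideal primary to the origin, so it defines $Y\to X$.

We have $E=\{v=t=0\}$ and $S_Y=\{u=t=0\}$, and (2) follows. The charts $x=1$, $y=1$ and $u=1$ cover the Proj. They are
$$\{uv=\tau\}/\mu_a,\qquad\{uv=\tau\}/\mu_{e-a},\qquad\Big\{xy=\prod_i(z^r-\gamma_i)\Big\}\Big/\mu_r .$$
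In the first two, $(u,v,z)$ have weights $(r,-r,1)$. The closed fiber is snc outside the origins, which have indices $a$ and $e-a$. In the third, the origin, if it lies on the closed fiber, is as in Proposition 3.2 with size $r\cdot\#\{i:t\mid\gamma_i\}<e$. The other singular points of the closed fiber are of type $A$, as one sees in the invariant coordinates $xz^{-a}$, $yz^a$, $z^r$. This proves (1).

Finally, $S_Y\to S$ is toric, and $z^r$ vanishes to order 1 along $\Gamma$. Since $\operatorname{div}(z^r)$ is $r$ times the toric boundary, (3) follows. Q.E.D.

**5.4. Lemma.** *Let $\varphi$ be of type (III), and suppose that $P$ has maximal index $r>1$ among the points of $X_0\cap\operatorname{Exc}\varphi$. Then $-K_Y$ is nef over $Z$.*

*Proof.* Only the transform $C'$ of a contracted curve $C\subset S$ through $P$ needs attention. The minimal resolution $\tilde S$ of $S$ dominates $S_Y$, because $1/r$ is the least possible log discrepancy over $P$.

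The transform $\tilde C$ is a $(-1)$-curve. Both $\tilde S$ and its blowing down along $\tilde C$ resolve the klt surface to which $\varphi$ contracts $S$. By (D), $\tilde C$ therefore meets at most two exceptional curves of $\tilde S\to S$, transversally and over distinct points. Let $F_1$ be the one over $P$.

If $C$ has no second non-Gorenstein point, then $(K_{S_Y}+\Gamma)\cdot C'\le-1+1=0$, since $(S_Y,\Gamma)$ is plt.

Otherwise $\tilde C$ also meets a curve $F_2$ over a point of index $r_2$, where $2\le r_2\le r_1:=r$. Let $d_i\ge r_i^2$ be the determinant of the chain containing $F_i$. Let $p_i,q_i$ be the determinants of the subchains on the two sides of $F_i$. The log discrepancy of $F_i$ is $a_i=(p_i+q_i)/d_i\in\frac1{r_i}\mathbb Z$, and
$$-K_S\cdot C=a_1+a_2-1\ge\frac1{r_1r_2},\qquad C^2=-1+\sum\frac{p_iq_i}{d_i}<0 .$$
Since $p_2q_2-p_2-q_2\ge-1$, these give
$$\frac1{r_1r_2}+\frac{p_1q_1-p_1-q_1}{d_1}<\frac1{r_2^2}.\tag{$*$}$$

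Suppose that $F_1$ is not an end of its chain, so that $p_1,q_1\ge2$. The second term of $(*)$ is then nonnegative, whence $r_1>r_2$. That term is also at least $a_1-4/r_1^2$. Moreover $a_2\le1-1/r_2$, so $a_1\ge1/r_2+1/(r_1r_2)$. Thus $(*)$ yields
$$\frac1{r_2}-\frac1{r_2^2}<\frac4{r_1^2}-\frac2{r_1r_2}<\frac2{(r_2+1)^2}\le\frac1{2r_2},$$
which is false for $r_2\ge2$.

So $F_1$ is an end. Then $\Gamma\cdot C'=1/b$, where $b$ is the index of the point $\Gamma\cap C'$. Hence
$$K_Y\cdot C'=K_S\cdot C+\frac1{rb}<\frac1{r_2b}.$$
The left side lies in $\frac1{r_2b}\mathbb Z$, so it is at most 0. Q.E.D.

**5.5. Flip Theorem.** *Every elementary contraction has a flip.*

*Proof.* We use induction on $\mathbf e(X)$, over all local base rings at once. By Theorem 5.1 we may assume that $\varphi$ is of type (III).

Suppose that $X_0$ is Gorenstein along $\operatorname{Exc}\varphi$. Theorem 2.3 with $L=0$ gives $\mathcal O_{Z_0}=\varphi_*\mathcal O_{X_0}$. A $K$-negative birational contraction of a canonical surface sends its exceptional curves to terminal, hence smooth, points. So $Z$ is smooth there, and $X^+=Z$.

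Otherwise extend $A$ and take $Y$ as in Lemmas 5.3 and 5.4. We keep the names of divisors on birational models. Over $Z$, the divisor $S+E$ and all other components are $\mathbb Q$-linearly trivial. The only double curve contracted over $Z$ is $\Gamma$. It has no triple point, and $K_Y\cdot\Gamma<0$. Put
$$L_\theta=\theta K-E .$$

*The first model.* If $-K_Y$ is ample over $Z$, put $Y'=Y$. Otherwise $-K_Y$ defines a contraction over $Z$, by Theorem 2.3. This contraction is flopping, because $-K_Y$ is ample on $E$ and $-K_Y+\epsilon E$ is ample over $Z$ for small $\epsilon>0$. Let $Y'$ be its flop. In both cases $Y'$ is good, $\mathbf e(Y')<\mathbf e(X)$, and $L_\theta$ is ample over $Z$ for $\theta\ll0$.

*Scaling.* Suppose that $L_{\theta_0}$ is ample over $Z$ on the current model. Increase $\theta$ to the largest value for which $L_\theta$ is nef over $Z$. This value is finite, since $K\cdot\Gamma$ remains negative by Theorem 4.3(1). It is rational by (A).

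By Theorem 2.3, $L_\theta/(\theta-\theta_0)$ defines a contraction. It is elementary, since $E\sim_{\mathbb Q}\theta K$ over its target. There are three cases.

- If $\theta<0$, its exceptional locus lies in $S$, and its fibers are of type (IIb).
- If $\theta=0$, it is of type (III). By Lemma 5.2, the current list of sizes is smaller than $\mathbf e(X)$, so the flip exists by induction.
- If $\theta>0$, either its fibers are of type (IIb), or it contracts $E$.

In each case the flip exists and is good, and $L_{\theta+\epsilon}$ is ample over $Z$ on it. We repeat the step as long as $E$ survives. The value $\theta=0$ occurs at most once, and each flip of type (IIb) lowers $\mathbf e$. So $E$ is contracted after finitely many steps, at some $\theta>0$.

On the resulting model $X^+$, the divisor $\theta K_{X^+}=L_\theta$ is ample over $Z$. No vertical divisor is exceptional over $Z$. On the generic fiber, $X^+\to Z$ is a birational morphism of smooth surfaces with relatively ample canonical divisor, hence an isomorphism. So $X^+$ is the flip. Q.E.D.

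**5.6. Minimal Model Theorem.** *Let $A$ be any Dedekind ring, and let $X^{(0)}\to\Delta$ be projective and semistable of relative dimension 2. Then $X^{(0)}$ is birational over $\Delta$ to a flat projective $\mathbb Q$-factorial scheme $X$ satisfying (1.1), for which one of the following holds.*

- (a) *$K_X$ is nef over $\Delta$.*
- (b) *There is a projective surjection $\varphi:X\to Z$ onto a flat projective $\Delta$-scheme of relative dimension 1, with $\rho(X/Z)=1$ and $-K_X$ $\varphi$-ample.*
- (c) *$\rho(X/\Delta)=1$, and $-K_X$ is ample over $\Delta$.*

*Proof.* Suppose that $X$ is good and $\mathbb Q$-factorial and satisfies (1.1), as $X^{(0)}$ does. If $K_X$ is not nef, take the contraction $\varphi:X\to Z$ of Corollary 2.4. If it is not birational, we are in case (b) or (c).

If $\varphi$ is birational, each $\varphi\otimes\hat A_s$ is elementary by Corollary 2.4. If it contracts a divisor, put $X^+=Z$. If it is small, its exceptional locus lies in finitely many closed fibers, and the flip $X^+$ exists by Theorem 5.5 and descent of finite generation. By the formal argument of [KM, 3.36–3.37], Corollary 2.4 implies that $X^+$ is $\mathbb Q$-factorial. It also implies that the Picard number drops in the first case and is unchanged in the second.

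By Theorem 4.3, $X^+$ is good. The components of its fibers are birational to components of the fibers of $X$. With Lemma 2.1 and Theorem 3.3, this gives (1), (2), (3) and (6) of (1.1).

Over $N=\varphi(\operatorname{Exc}\varphi)$, the morphism $X^+\to\Delta$ is smooth except at finitely many points, by Theorem 4.3(2) and the smoothness of the generic fiber. Let $\Sigma^+$ consist of these points and the points of $\Sigma$ not over $N$. The pairs $(X,X_s)$ are log canonical. The proof of Theorem 4.3(1) is valid over $\Delta$, and it shows that log discrepancies strictly increase over $N$. This gives (5). Since the fibers are Cartier divisors, (4) follows.

It remains to exclude an infinite sequence of small contractions. Summing over all geometric closed fibers, consider in lexicographic order:

1. the number of triple points;
2. the sum of $r-1$ over the points on double curves, where $r$ is the index;
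3. the number of divisors over the components which have log discrepancy less than 1 and are centered at points off the double curves.

These numbers are finite by (D), since almost all fibers are smooth. A flip with a fiber of type (IIa) lowers the first. Any other flip of type (II) preserves the first and lowers the second, since $n<r$.

A flip of type (III) preserves the first two. By Theorem 4.3(1), it lowers no log discrepancy on a component. A flipped curve has log discrepancy 1 after the flip and less than 1 before it, so the third number drops. The process therefore stops. Q.E.D.

**5.7. Remark.** In case (b) we have $\rho(X/\Delta)=\rho(Z/\Delta)+1$. This equals 2 when the fibers of $Z$ are irreducible, but it cannot always be made equal to 2.

Take $A=\mathbb C[t]_{(t)}$ and $X^{(0)}=\mathbb P^1\times\mathcal C$, where $\mathcal C$ is the plane cubic $xyz=t(x^3+y^3+z^3)$. Cases (a) and (c) are impossible, because the generic fiber is an irrational ruled surface. Suppose that a model satisfying (1.1) had a fibration as in (b) and $\rho(X/\Delta)=2$. By Stein factorization we may assume $\varphi_*\mathcal O_X=\mathcal O_Z$, so that $Z_\eta\cong\mathcal C_\eta$.

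The generic fiber already has Picard number at least 2. So the closed fiber $X_0$ is irreducible, and hence normal. Kawamata–Viehweg vanishing gives $\mathcal O_{Z_0}=\varphi_*\mathcal O_{X_0}$, so $Z$ is smooth over $\Delta$. This is impossible, since the $j$-invariant of $\mathcal C_\eta$ has a pole at $t=0$.
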